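# Eynard's intersection-number formula by integrating the Airy loop equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Xiong and Zhou [XZ] is Eynard's formula, which expresses topological recursion with simple ramification points through intersection numbers on moduli spaces of curves. We give a short proof. The claimed differentials are finite sums of contour integrals of products of Airy differentials, against holomorphic test functions built from $y$ and $B$. The Airy loop equation passes under the integral sign, and one residue then gives the recursion. As in the earlier proofs, the one deep input is the Witten–Kontsevich theorem.

## 1. The theorem

Let $(\Sigma,x,y,B)$ be a spectral curve with simple ramification points $c_1,\dots,c_N$, at least one on each component of $\Sigma$. Choose disjoint discs $U_i=\{|z|<\rho\}$ on which $x=x(c_i)+z^2/2$. Put $U=\bigsqcup U_i$, and write $p\mapsto\bar p$ for the involution $z\mapsto -z$. On $U_i$ and on $U_i\times U_j$ we have
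$$
y=\sum_{k\ge0}y^i_kz^k\quad(y^i_1\neq0),\qquad
B=B^0+\sum_{k,l\ge0}B^{ij}_{kl}\,z^kz'^l\,dz\,dz',\qquad
B^0=\frac{\delta_{ij}\,dz\,dz'}{(z-z')^2}.
$$
The bidifferential $B$ is symmetric. We assume neither compactness of $\Sigma$ nor any relation between $y$ and $B$.

For a family $\omega=(\omega_{g,n})_{g\ge0,\,n\ge1}$ of multidifferentials, we omit $n$ when the arguments are shown. Write $p_S=(p_j)_{j\in S}$ and $\omega_{-1}=0$, and set
$$
Q_g[\omega](p;p_S)=\omega_{g-1}(p,\bar p,p_S)+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=S}}\omega_{g_1}(p,p_I)\,\omega_{g_2}(\bar p,p_J).
$$
Let $Q'_g$ be the same sum without the terms containing $\omega_{0,1}$. The Eynard–Orantin differentials [EO] are defined by $W_{0,2}=B$ and, for $2g+|S|\ge2$,
$$
W_g(p_0,p_S)=-\frac12\sum_i\operatorname*{Res}_{p=c_i}K(p_0,p)\,Q'_g[W](p;p_S),\qquad
K(p_0,p)=\frac{\int_{\bar p}^{p}B(p_0,\cdot)}{(y(p)-y(\bar p))\,dx(p)}.
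\tag{1}
$$

Define one-forms $d\xi^i_m$ by expanding in $z=z(p)$ at $c_i$:
$$
B(p,q)-B(\bar p,q)=2\sum_{m\ge0}\frac{z^{2m}dz}{(2m-1)!!}\,d\xi^i_m(q).
\tag{2}
$$
Let $\theta^i_m$ equal $(2m+1)!!\,z^{-2m-2}dz$ on $U_i$ and $0$ on the other discs. Then
$$
d\xi^i_m=\theta^i_m+(2m-1)!!\sum_l B^{ij}_{2m,l}\,z^l\,dz\qquad\text{on }U_j.
\tag{3}
$$
Define numbers $\widehat B^{ij}_{kl}$ and series $s^i(w)=\sum_{a\ge1}s^i_aw^a$ by
$$
\widehat B^{ij}_{kl}=(2k-1)!!\,(2l-1)!!\,B^{ij}_{2k,2l},\qquad
e^{-s^i(w)}=\sum_{m\ge0}(2m+1)!!\,\frac{y^i_{2m+1}}{y^i_1}\,w^m .
$$

For a series $r=\sum r_aw^a$, write $\kappa(r)=\sum r_a\kappa_a$. Call $(g,n)$ *stable* if $2g-2+n>0$. The glued partition function of [XZ], with its genus parameter restored, is
$$
Z_{\rm loc}=\exp\Big(\frac\hbar2\sum\widehat B^{ij}_{kl}\frac{\partial^2}{\partial t^i_k\,\partial t^j_l}\Big)e^{F},
$$
$$
F=\sum_i\sum_{(g,n)\text{ stable}}\frac{\hbar^{g-1}}{n!}(y^i_1)^{2-2g-n}\int_{\overline{\mathcal M}_{g,n}}e^{\kappa(s^i)}\prod_{j=1}^n\Big(\sum_m t^i_m\psi_j^m\Big).
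$$
This is well defined: for $\deg\hbar=2$ and $\deg t^i_m=1$, the operator preserves degree and $e^F$ has finitely many terms in each degree. Put
$$
\langle\tau_{i_1,m_1}\cdots\tau_{i_n,m_n}\rangle^{\rm loc}_g=[\hbar^{g-1}]\,\frac{\partial^n\log Z_{\rm loc}}{\partial t^{i_1}_{m_1}\cdots\partial t^{i_n}_{m_n}}\Big|_{t=0}.
$$

**Theorem** (Eynard [E]; in this form [XZ, Theorem 4.1]). *For all stable $(g,n)$ with $n\ge1$,*
$$
W_{g,n}(p_1,\dots,p_n)=\sum_{(i_a,m_a)}\langle\tau_{i_1,m_1}\cdots\tau_{i_n,m_n}\rangle^{\rm loc}_g\prod_{a=1}^n d\xi^{i_a}_{m_a}(p_a).
\tag{4}
$$

By (3), the $d\xi^i_m$ are linearly independent. So (4) says that the Eynard–Orantin correlators are exactly those of $Z_{\rm loc}$. Section 5 treats $n=0$ and formal spectral curves.

## 2. Earlier proofs, and what is new

I know of three kinds of proof.

1. **Variation.** Eynard [E] starts from the kernel $B^0$ and follows both sides of the formula as $B$ is deformed.
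2. **Resummation.** Kostov and Orantin [KO], and Dunin-Barkowski, Orantin, Shadrin and Spitz [DOSS, Theorem 3.7], unfold (1) into trivalent graphs and resum these into Kontsevich vertices. Chekhov and Norbury [CN] extend the result to irregular curves.
3. **Conjugation.** One translates the recursion for general $(y,B)$ into differential equations, conjugates the Virasoro operators by the translation and gluing operators, and matches the two systems. See Milanov [M] and the theory of Airy structures [KS, ABCO, BBCCN]. I regard the Airy-structure version as the simplest earlier proof. Xiong and Zhou do the matching coefficient by coefficient, starting from the Liu–Xu recursion for higher Weil–Petersson volumes.

Each of these works out how the recursion, or the equivalent system of constraints, changes with $B$. **The proof below removes that step.** It writes the right side of (4) as an integral over auxiliary points, on circles that enclose the arguments $p_j$ (formula (7)). The Airy loop equation holds for every position of these points, so it holds for the integral. This treats $y$ and $B$ at the same time.

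The proof therefore needs no variational formula, trivalent graphs, Virasoro operators or Airy structures. It never expands $1/(y(p)-y(\bar p))$. It uses no prior property of the $W_{g,n}$: their symmetry and the existence of an expansion in the $d\xi^i_m$ are consequences. Coefficients of a recursion are compared only for the Airy curve. The graphs enter through Wick's theorem, which the conjugation proofs also need to reach Eynard's formula in its graph form.

The contribution is the argument in Steps 2 and 3, which to my knowledge has not been used to prove the theorem. It draws on two earlier ideas.

- Kostov and Orantin view a spectral curve as a linear functional applied to Kontsevich states that satisfy Ward identities. Formula (7) can be read as a finite, connected version of their pairing.
- Graph sums pairing differentials with holomorphic data appear in Borot and Shadrin's solution of the abstract loop equations [BS], and as "convolution" in [ABDKS].

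Steps 1 and 4 are standard; for Step 4 see [BEO] and [BS, §2.4]. We prove both in full.

## 3. Three classical facts

**(A) The Witten–Kontsevich theorem** [W, K], in the form of [DVV]. Write $\langle\tau_{m_1}\cdots\tau_{m_n}\rangle_g=\int_{\overline{\mathcal M}_{g,n}}\prod\psi_j^{m_j}$ and $\tau_S=\prod_{j\in S}\tau_{m_j}$. Unstable brackets and brackets with a negative index are zero. Then $\langle\tau_0^3\rangle_0=1$ and $\langle\tau_1\rangle_1=1/24$. For $2g+|S|\ge3$ and $m\ge0$,
$$
\begin{aligned}
(2m+1)!!\,\langle\tau_m\tau_S\rangle_g={}&\sum_{j\in S}\frac{(2m+2m_j-1)!!}{(2m_j-1)!!}\langle\tau_{m+m_j-1}\tau_{S\setminus j}\rangle_g\\
&+\frac12\sum_{a+b=m-2}(2a+1)!!\,(2b+1)!!\Big(\langle\tau_a\tau_b\tau_S\rangle_{g-1}+\sum_{\substack{g_1+g_2=g\\I\sqcup J=S}}\langle\tau_a\tau_I\rangle_{g_1}\langle\tau_b\tau_J\rangle_{g_2}\Big).
\end{aligned}
\tag{5}
$$
This input cannot be avoided, since the Theorem for $N=1$, $y=z$, $B=B^0$ implies it.

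**(B) Wick's theorem.** A multiple derivative of $e^F$ is $e^F$ times a sum, over partitions of the derivatives into blocks, of products of derivatives of $F$. Apply this to $Z_{\rm loc}$, regarding the blocks as vertices and the factors $\widehat B$ as edges. Taking the logarithm keeps the connected graphs, and differentiating attaches legs.

Thus the right side of (4) is a sum over connected graphs of genus $g$ with stable vertices and $n$ numbered legs, weighted by $1/|\mathrm{Aut}|$. One sums over a colour $i$ for each vertex and an index $m$ for each leg and half-edge. The factors are:

- $(y^i_1)^{2-2g_V-n_V}\int_{\overline{\mathcal M}_{g_V,n_V}}e^{\kappa(s^i)}\prod\psi^{m}$ for a vertex $V$ of genus $g_V$ and valence $n_V$;
- $\widehat B^{ij}_{mm'}$ for an edge;
- $d\xi^i_m(p_a)$ for the leg $a$.

**(C) Trading $\kappa$ classes for marked points** [KMZ, MZ]. Let $s(0)=0$ and $T(w)=w(1-e^{-s(w)})$. For stable $(g,n)$ and any polynomial $P$ in $\psi_1,\dots,\psi_n$,
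$$
\sum_{k\ge0}\frac1{k!}\int_{\overline{\mathcal M}_{g,n+k}}P\;T(\psi_{n+1})\cdots T(\psi_{n+k})=\int_{\overline{\mathcal M}_{g,n}}P\,e^{\kappa(s)}.
\tag{6}
$$
Since $T=O(w^2)$, only terms with $k\le3g-3+n$ contribute. For the same reason, all the integrals on the left vanish if $g=0$ and $n\le2$.

*Proof.* Let $\pi$ forget the point $n+1$. The definition of the $\kappa$ classes and the standard comparison formulas [AC] are
$$
\kappa(r)=\pi_*\big(\psi_{n+1}\,r(\psi_{n+1})\big),\qquad
\pi^*\kappa(r)=\kappa(r)-r(\psi_{n+1}),\qquad
\psi_{n+1}\,\pi^*\psi_j=\psi_{n+1}\psi_j .
$$
Put $r_\epsilon=-\log(1-\epsilon T(w)/w)$. Then $r_0=0$, $r_1=s$ and $w\,(\partial_\epsilon r_\epsilon)\,e^{-r_\epsilon}=T$. The projection formula gives
$$
\frac{d}{d\epsilon}\int_{\overline{\mathcal M}_{g,n}}P\,e^{\kappa(r_\epsilon)}=\int_{\overline{\mathcal M}_{g,n+1}}P\,T(\psi_{n+1})\,e^{\kappa(r_\epsilon)}.
$$
Iterating shows that (6) is Taylor's formula for the polynomial $\epsilon\mapsto\int Pe^{\kappa(r_\epsilon)}$. ∎

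## 4. Proof of the Theorem

For stable $(g,n)$, let $\omega_{g,n}$ be the right side of (4). Put $\omega_{0,2}=B$ and $\omega_{0,1}=-y\,dx$, a sign chosen to match the one in (1). We must show that $\omega$ satisfies (1).

Say that a family satisfies the **loop equation** if $Q_g(p;p_S)=O(z^2)\,dz^2$ as $p\to c_i$, for all $g$, $S$, $i$ and all distinct points $p_j\in U\setminus\{c_1,\dots,c_N\}$.

### Step 1. The Airy family satisfies the loop equation

Define symmetric differentials $A_{g,n}$ on $U^n$ as follows. They vanish unless all arguments lie in one disc $U_i$. On that disc, $A_{0,1}=-y^i_1z^2dz$ and $A_{0,2}=B^0$, and for stable $(g,n)$,
$$
A_{g,n}=(y^i_1)^{2-2g-n}\sum_{m_1,\dots,m_n}\langle\tau_{m_1}\cdots\tau_{m_n}\rangle_g\prod_j\theta^i_{m_j}(p_j).
$$

The loop equation for $A$ is a restatement of (A). To see this, we may work on one disc and, by homogeneity, take $y^i_1=1$. By symmetry, $Q_g[A]/dz^2$ is even in $z$.

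Suppose $2g+|S|\ge3$. Use $\theta_m(\bar p)=-\theta_m(p)$ and (2) for $B^0$. The coefficient of $z^{-2m}dz^2\prod_j\theta_{m_j}(p_j)$ in $Q_g[A]$ is then twice the left side of (5) minus twice its right side. The terms containing $A_{0,1}$ give the left side, those containing $A_{0,2}$ give the first sum, and the others give the second sum. So this coefficient vanishes for all $m\ge0$.

Three cases remain.

- For $g=1$ and $S=\emptyset$, we have $Q/dz^2=2z^2\cdot\frac{3}{24z^4}-\frac1{4z^2}=0$.
- For $g=0$ and $|S|=2$, the function $Q/dz^2$ is regular at $z=0$, with value $(2\langle\tau_0^3\rangle_0-2)\,\theta_0(p_1)\theta_0(p_2)=0$.
- For $g=0$ and $|S|\le1$, every term is $A_{0,1}$ times a regular form.

### Step 2. The family $\omega$ is an integral of the Airy family

Choose a holomorphic function $f$ on $U$ and a symmetric holomorphic function $\phi$ on $U\times U$ such that
$$
df=-y\,dx-A_{0,1},\qquad d_pd_q\,\phi(p,q)=B(p,q)-B^0(p,q).
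$$

Introduce auxiliary points $u_1,\dots,u_k$ and $v_1,v_1',\dots,v_\ell,v_\ell'$. A *graph* $\Gamma$ is a partition of the set of all the points $p_j,u_a,v_b,v'_b$ into nonempty blocks $V$, each carrying a genus $g_V\ge0$. The blocks are the *vertices*, the $p_j$ are the *legs*, the $u_a$ are the *tails*, and the pairs $(v_b,v_b')$ are the *edges*. **Unstable vertices are allowed.** A connected graph has genus $b_1(\Gamma)+\sum g_V$. Put $A_\Gamma=\prod_VA_{g_V}(V)$.

Let $\oint$ denote integration in each auxiliary point, divided by $2\pi\sqrt{-1}$, over $N$ positively oriented circles $|z|=\text{const}$, one in each disc. Different auxiliary points get different radii, and **all the radii exceed every $|z(p_j)|$**.

**Claim.** *For every $g\ge0$ and $S\neq\emptyset$,*
$$
\omega_g(p_S)=\sum_{k,\ell\ge0}\frac1{k!\,2^\ell\,\ell!}\sum_{\substack{\Gamma\text{ connected}\\ \text{of genus }g}}\ \oint A_\Gamma\prod_{a=1}^kf(u_a)\prod_{b=1}^\ell\phi(v_b,v_b').
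\tag{7}
$$
*Each integral is independent of the radii, and only finitely many are nonzero.*

There are $k!\,2^\ell\ell!$ relabellings of the tails and oriented edges. So (7) is equivalently a sum over isomorphism classes, weighted by $1/|\mathrm{Aut}\,\Gamma|$.

*Proof.* Each auxiliary point occurs in one vertex factor and one holomorphic factor. For $h$ holomorphic on $U$, Cauchy's formula gives
$$
\oint hA_{0,1}=0,\qquad
\oint_u h(u)B^0(u,q)=\begin{cases}dh(q)&q\text{ inside the contour},\\0&q\text{ outside},\end{cases}\qquad
\oint h\,\theta^i_m=(2m-1)!!\,[z^{2m}dz]\,dh|_{U_i}.
$$
These rules evaluate every integral, independently of the radii. In particular, an unstable vertex without a leg makes the integral vanish. (If the vertex is two-valent, integrate first over the smaller circle.)

Only four connected graphs with no stable vertex survive:
$$
\{p_1\},\qquad\{p_1,u\},\qquad\{p_1,p_2\},\qquad\{p_1,v\}\{v',p_2\}.
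$$
The first two give $A_{0,1}+df=\omega_{0,1}$. The last two give $B^0+d_{p_1}d_{p_2}\phi=\omega_{0,2}$.

Every other surviving graph comes from a graph with only stable vertices, by inserting one two-valent vertex of genus $0$ into some of the legs. This changes neither the genus nor the automorphism group. Expand the stable vertices in the $\theta^i_m$. Then:

- A leg, summed over its two possibilities, gives $\theta^i_m(p)+\oint_v d_p\phi(p,v)\,\theta^i_m(v)=d\xi^i_m(p)$, by (3).
- An edge between stable vertices gives $\oint\phi(v,v')\,\theta^i_m(v)\,\theta^j_{m'}(v')=\widehat B^{ij}_{mm'}$.
- A tail, with its factor $1/y^i_1$ from the vertex, inserts a marked point carrying the class
$$
\frac1{y^i_1}\sum_m\psi^m\oint f\theta^i_m=-\sum_{m\ge2}(2m-1)!!\,\frac{y^i_{2m-1}}{y^i_1}\,\psi^m=\psi\big(1-e^{-s^i(\psi)}\big).
$$

Now sum over the tails, with weight $1/k_V!$ for $k_V$ tails at $V$. Each vertex contains a point that is not a tail, because $\Gamma$ is connected and has a leg. By (C), the sum is finite and inserts $e^{\kappa(s^i)}$ at the vertex, or gives zero if the vertex is unstable without its tails. What remains is exactly the finite sum (B), which is empty for unstable $(g,|S|)$. ∎

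### Step 3. The loop equation passes under the integral sign

Substitute (7) into $Q_g[\omega](p;p_S)$. The result is a sum of the same form as (7), over graphs with legs $p,\bar p,p_S$. The graphs that occur are those that become connected of genus $g$ when $p$ and $\bar p$ are joined by a new edge. Indeed, the first term of $Q_g$ gives the connected ones. The products give those with two components, for which both the integral and the automorphism group factor.

Contract the new edge. This gives a connected graph with a distinguished vertex. Let $g_*$ be the genus of that vertex, and let $V_*$ be its set of points other than $p$ and $\bar p$.

There are two ways to undo the contraction. We can place $p$, $\bar p$ and $V_*$ on one vertex of genus $g_*-1$. Or we can divide $g_*$ and $V_*$ arbitrarily between a vertex containing $p$ and a vertex containing $\bar p$. Since unstable vertices are allowed, these choices are precisely the terms of $Q_{g_*}$. Hence the graphs $\Gamma$ with a given contraction satisfy
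$$
\sum_\Gamma A_\Gamma=Q_{g_*}[A](p;V_*)\prod_{\text{other vertices }V}A_{g_V}(V).
$$

By Step 1, this is $O(z^2)\,dz^2$ as $p\to c_i$, for every position of the auxiliary points on their circles. Its Laurent coefficients in $z$ are integrals over a smaller circle, so taking them commutes with $\oint$. The factors $f(u_a)$ and $\phi(v_b,v_b')$ do not involve $p$, and the sum is finite. Therefore $\omega$ satisfies the loop equation.

### Step 4. One residue

Fix $g$ and $p_S$ with $2g+|S|\ge2$. Put $\lambda(p)=\omega_g(p,p_S)$, which is a finite linear combination of the $d\xi^i_m(p)$. Separating the two terms that contain $\omega_{0,1}$ gives
$$
Q_g[\omega]=Q'_g[\omega]+\big(y(p)-y(\bar p)\big)\,dx\,\lambda(p)-y(p)\,dx\,\big(\lambda(p)+\lambda(\bar p)\big).
$$
By (3), $\lambda(p)+\lambda(\bar p)=O(z)\,dz$, so the last term is $O(z^2)\,dz^2$. So is the left side, by Step 3. Since $y^i_1\ne0$, the kernel $K(p_0,p)$ has at most a simple pole at $p=c_i$. Multiplying by $K$ and taking residues, we get
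$$
-\frac12\sum_i\operatorname*{Res}_{p=c_i}K(p_0,p)\,Q'_g[\omega]
=\frac12\sum_i\operatorname*{Res}_{p=c_i}\lambda(p)\int_{\bar p}^pB(p_0,\cdot)
=\sum_{i,m}d\xi^i_m(p_0)\operatorname*{Res}_{c_i}\frac{z^{2m+1}\lambda}{(2m+1)!!}.
$$
The second equality is (2). By (3), the last residue is the coefficient of $d\xi^i_m$ in $\lambda$, so the right side equals $\lambda(p_0)$.

Thus $\omega$ satisfies (1), and $\omega_{0,2}=B$. Induction on $2g-2+n$ gives $\omega_{g,n}=W_{g,n}$ on $U^n$ for all stable $(g,n)$. Both sides are meromorphic, so they agree on $\Sigma^n$. ∎

## 5. Two complements

**Formal spectral curves.** Both sides of (4) are finite combinations of products of the Taylor coefficients of $B(p_a,\cdot)$ at the $c_i$. These one-forms have linearly independent principal parts. For fixed $(g,n)$, the coefficients of the combinations depend on only finitely many $y^i_k$ and $B^{ij}_{kl}$. By truncation, the Theorem therefore holds when $y$ and $B-B^0$ are formal series.

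**The case $n=0$.** The recursion (1) does not define $W_{g,0}$. For $g\ge2$, the usual definition in our sign convention is
$$
W_{g,0}=\frac1{2g-2}\sum_i\operatorname*{Res}_{c_i}\Phi\,W_{g,1},\qquad d\Phi=y\,dx .
$$
With it, (4) also holds for $n=0$. In the sum (B) for $W_{g,1}$, the residue puts the class $y^i_1\psi\,e^{-s^i(\psi)}$ on the leg. This class vanishes at a vertex of type $(0,3)$. At any other vertex, the comparison formulas in (C) remove the leg and multiply the weight of the resulting vertex $V$ by $\kappa_0=2g_V-2+n_V$. These factors add up to $2g-2$ over the vertices of a graph without legs. Hence $W_{g,0}=[\hbar^{g-1}]\log Z_{\rm loc}|_{t=0}$.
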